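\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bd}{\partial}
\newcommand{\bb}{\mathbf b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\bfseries A Shorter Proof of the\\ Duval--Reiner Partial-Sum Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a uniform family $F$, let $s_r(F)$ be the sum of the $r$ largest eigenvalues of the simplicial up-Laplacian, and let $D_r(F)$ be the $r$-th partial sum of the conjugate degree sequence. Huang proved that $s_r(F)\le D_r(F)$ for $r=2,3,4$ in every uniformity. We give a considerably shorter, self-contained proof. It keeps Huang's reduction to a block matrix. An inequality for pairs of coordinates removes the analysis of individual link collections, and a truncated quartic removes the exceptional degree sequences. We also explain, without computing a characteristic polynomial, why the inequality fails at every larger index.
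\end{abstract}

\section{Introduction}

Let $F\subseteq\binom Vq$ be a finite $q$-uniform family, where $q\ge1$. Its members are \emph{facets}, and their $(q-1)$-subsets are \emph{ridges}. Let $B_F$ be the signed boundary matrix from facets to ridges. The up-Laplacian $B_FB_F^\T$ has the same nonzero eigenvalues as $M_F=B_F^\T B_F$. We write $s_r(F)$ for the sum of the $r$ largest of them, padded with zeros, and put
\[
D_r(F)=\sum_{v\in V}\min\{d_F(v),r\},
\]
where $d_F(v)$ counts the facets containing $v$.

Duval and Reiner \cite{DR} conjectured that $s_r(F)\le D_r(F)$ for all $r$, and proved it for $r=1$. The case $q=2$ is the conjecture of Grone and Merris \cite{GM}, which Bai \cite{Bai} settled by building on work of Katz \cite{Katz}. Han, Lu, and Wang treated $q=3$, $r=2$ (see the account in \cite{Huang}). Counterexamples were found by Huang \cite{Huang}, at every $r\ge5$, and by Zhang, Song, and Fan \cite{ZSF}, at $r=5$ for every $q\ge3$. Our purpose is to reprove Huang's positive result \cite[Theorem~1.3]{Huang}.

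\begin{theorem}\label{thm:main}
Every finite uniform family $F$ satisfies $s_\ell(F)\le D_\ell(F)$ for $\ell=1,2,3,4$.
\end{theorem}

The same setting gives a quick proof of sharpness, which includes the counterexample theorem of \cite{Huang}.

\begin{theorem}\label{thm:counter}
If $q\ge3$ and $5\le r\le\binom{q+1}2$, then $s_r(F)>D_r(F)$ for some $q$-uniform family $F$ whose facets have empty intersection.
\end{theorem}

The framework below is Huang's. This includes the core reduction, the matrix $T$ and its sum of projections, the comparison on exterior powers by Euclidean distances, the list of small cores, the fourth-moment identity, and the idea of treating large degrees separately. We prove everything we use from it. The simplification has three sources.
\begin{enumerate}
\item On four coordinates, \cite{Huang} needs singleton insertion, relative bounds, several resolvent comparisons, and tables of link collections. We replace these by the inequality \eqref{eq:pair}, which treats all collections of links together.
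\item On five or more coordinates, we truncate the large eigenvalues and shift the quartic. One inequality then covers all degree sequences. It needs neither connectedness nor the geometry of the simplex.
\item For Stieltjes matrices, Coulson's integral \cite{Coulson} replaces the quadratic matrix equation used in \cite{Bai,Huang}.
\end{enumerate}
We do not reprove the classification of equality cases, which is a separate theorem of \cite{Huang}.

Section~\ref{sec:pre} contains the reduction, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}. Section~\ref{sec:proj} deals with at most four coordinates. Section~\ref{sec:moment} deals with the remaining matrices and finishes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries and Core Reduction}\label{sec:pre}

For a symmetric matrix $A$, let $A_+$ be its positive part and $s_r^+(A)$ the sum of the $r$ largest eigenvalues of $A_+$. By Fan's maximum principle, $s_r^+(A)$ and $\tr A_+$ are subadditive and do not increase on passing to a principal submatrix. For this fact, interlacing, and majorization, see \cite{Bhatia}. Scalars stand for multiples of the identity, $A[H]$ is a principal submatrix, and $\mathbf J$ is an all-ones matrix.

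Let $C\succeq0$ have order $k$ and constant diagonal $a$. Fix a finite list of subsets $H\subseteq\{1,\dots,k\}$, called \emph{links}. Repetitions are allowed and are counted in all sums. Let $d_i$ count the links containing $i$, and let $b_{ij}$ count those containing both $i$ and $j$. With $R_H:\R^H\to\R^k$ the inclusion, put $U=[R_H]_H$, $S=\bigoplus_HC[H]$, $D=UU^\T=\diag(d_i)$, $N=\sum_id_i$, and
\[
T=\begin{pmatrix}0&C^{1/2}U\\U^\T C^{1/2}&U^\T U-S\end{pmatrix}.
\]
The first $k$ coordinates of $T$ are \emph{upper}. The others are \emph{lower}, and are indexed by the pairs $(H,j)$ with $j\in H$.

The nonzero spectrum of a matrix $\left(\begin{smallmatrix}0&X\\X^\T&L\end{smallmatrix}\right)$ depends only on $X^\T X$ and $L$. We may therefore change the signs of coordinates of $C$ and delete those with $d_i=0$. Unless stated otherwise, all $d_i$ are positive.

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $T$. For $x>0$, put $M=C+x$ and $v_i=M^{1/2}e_i$, and let $\Pi_H$ be the orthogonal projection onto the span of the $v_i$, $i\in H$. Define
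\[
B(x)=\sum_HR_H(C[H]+x)^{-1}R_H^\T,\qquad \Phi(x)=M^{1/2}B(x)M^{1/2}=\sum_H\Pi_H .
\]
The eigenvalues $\lambda_1(x)\ge\dots\ge\lambda_k(x)\ge0$ of $\Phi(x)$ have sum $N$.

\begin{lemma}\label{lem:basic}
We have $\mu_k\ge0\ge\mu_{k+1}$, and $\mu_i-x$ has the same sign as $\lambda_i(x)-x$ for $i\le k$ and $x>0$. Moreover,
\begin{equation}\label{eq:det}
\frac{\det(z-T)}{\det(z-D)\det(z+S)}=\det\bigl(1-(z-D)^{-1}E(z)\bigr),
\end{equation}
where $E(z)=\sum_HR_{H^c}C[H^c,H](C[H]+z)^{-1}R_H^\T$ has zero diagonal.
\end{lemma}

\begin{proof}
The zero upper block gives $\mu_k\ge0$. Put $Z=\binom{C^{1/2}}{U^\T}$ and $\Delta=\diag(M,S+x)\succ0$, so that $T-x=ZZ^\T-\Delta$. This matrix has as many positive eigenvalues, and as many zero eigenvalues, as
\[
Z^\T\Delta^{-1}Z-1=B(x)-xM^{-1}=M^{-1/2}(\Phi(x)-x)M^{-1/2}.
\]
This proves the first sentence. Also $\det(x-T)=\det\Delta\,\det(1-Z^\T\Delta^{-1}Z)=\det(S+x)\det(x-MB(x))$ and $MB(x)=D+E(x)$. Hence the identity \eqref{eq:det} of rational functions holds.
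\end{proof}

Let $|Q|=m\ge q$, and let $\bd$ and $\bd'$ be the boundary matrices of $\binom Qq$ and $\binom Q{q-1}$. We use the standard identities \cite{DR}
\begin{equation}\label{eq:simplex}
\bd'\bd=0,\qquad \bd\bd^\T+\bd'^\T\bd'=m,\qquad \operatorname{rank}\bd=\tbinom{m-1}{q-1}.
\end{equation}
Call $C$ \emph{simplicial} if it is a principal submatrix of $\bd\bd^\T$. Then $a=m-q+1$, and $C_{ij}$ is $\pm1$ if the ridges $i,j$ differ in one element and $0$ otherwise. The entries $\pm1$ form a signed graph, the \emph{graph of $C$}. Call $C$ \emph{Stieltjes} if sign changes make all off-diagonal entries nonpositive, and a \emph{positive clique} if they make all of them $1$.

\begin{lemma}\label{lem:cores}
Let $C$ be simplicial. If $a=1$, then $C$ is a positive clique. If $k\le4$ and the graph of $C$ is connected, then $C$ is Stieltjes, or a positive clique, or, up to signs and order, $C-a$ is one of
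\[
A_{\rm p}=\begin{pmatrix}0&1&1&1\\1&0&1&0\\1&1&0&0\\1&0&0&0\end{pmatrix}\quad(\text{paw}),\qquad
A_{\rm d}=\begin{pmatrix}0&1&1&1\\1&0&-1&0\\1&-1&0&1\\1&0&1&0\end{pmatrix}\quad(\text{diamond}).
\]
\end{lemma}

\begin{proof}
Ridges inside one $q$-set form a positive clique, which covers $a=1$. By \eqref{eq:simplex}, ridges containing one $(q-2)$-set can be signed so that all their mutual entries are $-1$. A common neighbour of two adjacent ridges either lies in their union or contains their intersection. Two common neighbours are adjacent exactly when they are of the same kind. Hence a $K_4$ is a positive clique or Stieltjes, and the two triangles of a $K_4$ minus an edge have opposite signs.

An induced four-cycle consists of a common $(q-3)$-set joined to the four edges of a quadrilateral. Its signs have product $1$, so it is Stieltjes. The remaining connected graphs are trees, triangles, and triangles with a pendant edge, for which the assertion is clear.
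\end{proof}

\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:main} holds if $s_4^+(T)\le N$ for every simplicial $C$ and all links of size at most three.
\end{lemma}

\begin{proof}
Put $Q=\{v:d_F(v)\ge\ell\}$ and $m=|Q|$. Then $s_\ell(F)\le\ell m+s_4^+(M_F-m)$ and $D_\ell(F)=\ell m+\sum_{\sigma\in F}|\sigma\setminus Q|$. So it suffices to prove
\begin{equation}\label{eq:goal}
s_4^+(M_F-m)\le\sum_{\sigma\in F}|\sigma\setminus Q|
\end{equation}
for every $F$ and every $m$-set $Q$ outside which all degrees are at most three.

Let a facet $\sigma$ have $j\ge2$ vertices outside $Q$, and let it share a ridge with $n$ other facets, its \emph{neighbours}. The row and column of $\sigma$ in $M_F-m$ form a matrix whose nonzero eigenvalues are roots of $z^2-(q-m)z-n$. Its positive part has trace at most $j$ if $n\le j(j+m-q)$, and by subadditivity we may then delete $\sigma$. Each neighbour contains at least $j-1$ of the $j$ outside vertices, so $n\le2j/(j-1)$. We may thus delete $\sigma$ if $j\ge3$ and $j>q-m$, or if $j=2$ and $m\ge q$. Do so repeatedly.

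\emph{Case $m\le q-2$.} All remaining facets contain $Q$. Then $M_F-m$ is the Gram matrix of the boundaries of the sets $\sigma\setminus Q$, and its trace is the right side of \eqref{eq:goal}.

\emph{Case $m=q-1$.} The remaining facets are \emph{roots} $Q\cup\{u\}$ and \emph{edges} $(Q\setminus\{w\})\cup\{u,v\}$, with ends $u,v$ and colour $w$. An edge with at most two neighbours may be deleted. Its neighbours are the parallel edges, the roots at its ends, and the incident edges of its own colour. By the degree bound, each set of two or more parallel edges contains a deletable edge, unless it is a double edge with a root at both ends. In that case the four facets lie in one $(q+1)$-set. Up to signs, the rows and columns of the two edges form $\left(\begin{smallmatrix}0&-\mathbf J\\-\mathbf J&2-\mathbf J\end{smallmatrix}\right)$, with eigenvalues $2,2,0,-2$, so both edges may be deleted together.

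With no parallel edges left, $M_F-m=A_0+\sum_wA_w$. Here $A_0\succeq0$ is the root block, whose trace is the number of roots, and $A_w$ consists of the rows and columns of the $n_w$ edges of colour $w$. Removing $Q\setminus\{w\}$ turns the roots and these edges into the edges of a simple graph. On them, $A_w+1$ is the Gram matrix of the incidence vectors with the coordinate $w$ omitted. Hence $A_w\succeq-1$. Since $A_w$ has trace $n_w$ and at most $n_w$ negative eigenvalues, $\tr(A_w)_+\le2n_w$. This gives \eqref{eq:goal}.

\emph{Case $m\ge q$.} Add all missing $q$-subsets of $Q$, which cannot decrease the left side of \eqref{eq:goal}. Put $C=\bd\bd^\T$, with one link $\{\rho\in\binom Q{q-1}:\rho\cup\{u\}\in F\}$ for each $u\notin Q$. Orient $\rho\cup\{u\}$ so that its boundary is $e_\rho\pm(\bd'e_\rho)\wedge e_u$. By \eqref{eq:simplex},
\begin{equation}\label{eq:block}
M_F-m=\begin{pmatrix}\bd^\T\bd-m&\bd^\T U\\U^\T\bd&U^\T U-S\end{pmatrix}.
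\end{equation}
This is $-m$ on $\ker\bd$, and its upper block vanishes on $\operatorname{im}\bd^\T$. So it has the same positive eigenvalues as $T$, while the right side of \eqref{eq:goal} is $N$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

The example is the $3$-uniform family of \cite{ZSF}, which completes the core of one in \cite{Huang}, placed in a larger complete core.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $Q=\eta\sqcup\{1,\dots,5\}$ with $|\eta|=q-3$, so $m=q+2$ and $a=3$. Take as coordinates the five ridges obtained by joining $\eta$ to $12,13,14,15,25$. Let $K$ be the set of the first three coordinates. Let $F$ consist of $\binom Qq$ and the eight facets given by two outside vertices with links $K\cup\{4\}$ and $K\cup\{5\}$. Then $D_r(F)\le rm+8$, and the facets have empty intersection.

With suitable signs, $C[K]=4-\mathbf J$, $C[K,4]=-(1,1,1)^\T$, $C[K,5]=(1,0,0)^\T$, and $C_{45}=-1$. The eigenvalues of $\Phi(x)$ are $2,2,2,1\pm\rho(x)$, where $\rho(x)$ is the absolute correlation in the Schur complement of $M[K]$ in $M$. That complement has entries
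\[
\frac{x(x+4)}{x+1},\qquad \frac{x^3+8x^2+18x+10}{(x+1)(x+4)},\qquad -\frac{x}{x+1},
\]
so $\rho(x)^{-2}=x^2+8x+18+10/x$. For $0<u<1$, we obtain
\[
\rho(1+u)^{-2}-\rho(1-u)^{-2}=20u-\frac{20u}{1-u^2}<0.
\]
By Lemma~\ref{lem:basic}, $\mu_1=\mu_2=\mu_3=2$ and $\mu_5=1-u$, where $u=\rho(1-u)\in(0,1)$. Then $\lambda_4(1+u)>1+u$, so $\mu_4>1+u$ and $\tr T_+>8$. The matrix \eqref{eq:block} has at least $\operatorname{rank}\bd=\binom{q+1}2$ nonnegative eigenvalues. Hence $s_r(F)=rm+\tr T_+>D_r(F)$.
\end{proof}

\section{Projection Estimates}\label{sec:proj}

\subsection{Comparison of Projection Sums}

Put $\Sigma_j(x)=\lambda_1(x)+\dots+\lambda_j(x)$.

\begin{lemma}\label{lem:telescope}
If $\Sigma_j$ is nonincreasing on $[\mu_{j+1},\mu_j]$ whenever $\mu_{j+1}>0$, then $\tr T_+\le N$.
\end{lemma}

\begin{proof}
If $T$ has $r\ge1$ positive eigenvalues, then $\mu_i=\lambda_i(\mu_i)$ for $i\le r$, and
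\[
\tr T_+=\Sigma_r(\mu_r)+\sum_{j<r}\bigl(\Sigma_j(\mu_j)-\Sigma_j(\mu_{j+1})\bigr)\le N.\qedhere
\]
\end{proof}

Let $G(t)\succ0$ depend smoothly on $t$, with each entry identically zero or nowhere zero. Let $\mathscr V_1,\dots,\mathscr V_n$ be coordinate subspaces. The largest eigenvalue of the sum of the orthogonal projections onto the spaces $G^{1/2}\mathscr V_h$ is
\begin{equation}\label{eq:Lambda}
\Lambda(t)=\max_{y_h\in\mathscr V_h}\frac{\|\sum_hy_h\|_G^2}{\sum_h\|y_h\|_G^2},\qquad \|y\|_G^2=y^\T Gy.
\end{equation}
This function is locally Lipschitz and is unchanged by diagonal scaling of $G$. We always scale $G$ to have unit diagonal, and call $r_{IJ}=-G_{IJ}'/G_{IJ}$ the \emph{rate} of a nonzero entry.

For indices $I\ne J$, let $c$, $\alpha$, and $\beta$ count the subspaces containing both of $e_I,e_J$, only $e_I$, and only $e_J$. Call $\rho=\cos\theta\in(0,1]$ \emph{admissible} for $I,J$ at $t$ if
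\begin{equation}\label{eq:adm}
c+\alpha\cos^2\phi+\beta\cos^2(\theta-\phi)\le\Lambda(t)\qquad(0\le\phi\le\theta).
\end{equation}
The maximum of the left side is the value of \eqref{eq:Lambda} for $\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)$ on the coordinates $I,J$. In particular, a nonzero $|G_{IJ}|$ is admissible.

\begin{lemma}\label{lem:compare}
At almost every $t$ there are numbers $w_{IJ}=w_{JI}$, vanishing where $G_{IJ}=0$, such that
\[
-\Lambda'=2\sum_{I<J}r_{IJ}w_{IJ},\qquad w_I:=\sum_{J\ne I}w_{IJ}\ge0,\qquad \sum_{I<J}w_{IJ}\|u_I-u_J\|^2\ge0
\]
for all Euclidean vectors $u_I$, and such that every admissible $\rho$ satisfies
\begin{equation}\label{eq:pair}
|w_{IJ}|\le\frac{|G_{IJ}|}{\rho}\sqrt{w_Iw_J}.
\end{equation}
Consequently, $\Lambda'\le0$ if the rates can be written as
\begin{equation}\label{eq:rates}
r_{IJ}=\|u_I-u_J\|^2+\kappa_I+\kappa_J+\delta_{IJ},\qquad\kappa_I\ge0,
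\end{equation}
where $\delta_{IJ}$ vanishes except on some disjoint pairs, and on each of these $|\delta_{IJ}|\le2\rho\sqrt{\kappa_I\kappa_J}/|G_{IJ}|$ for an admissible $\rho$.
\end{lemma}

\begin{proof}
Fix a point where $\Lambda$ is differentiable, and a maximizer in \eqref{eq:Lambda} with denominator one. Put $y=\sum_hy_h$ and $\Theta=\Lambda\sum_hy_hy_h^\T-yy^\T$. Then $\Lambda'=-\tr(\Theta G')$. The subspaces are invariant under diagonal matrices $X$. Hence $\tr(\Theta XGX)\ge0$, with equality at $X=1$. This says that the matrix $(\Theta_{IJ}G_{IJ})$ is positive semidefinite with zero row sums. The first three assertions follow with $w_{IJ}=-\Theta_{IJ}G_{IJ}$ and $w_I=\Theta_{II}$.

If $\rho$ is admissible, then in the same way $\xi^2\Theta_{II}+2\rho\xi\eta\Theta_{IJ}+\eta^2\Theta_{JJ}\ge0$ for all real $\xi,\eta$. This is \eqref{eq:pair}. For the last assertion, use $\kappa_Iw_I+\kappa_Jw_J\ge2\sqrt{\kappa_I\kappa_Jw_Iw_J}\ge|\delta_{IJ}w_{IJ}|$ on each pair.
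\end{proof}

We apply the lemma with $t=a+x$ in two ways.

First, extend an operator $A$ to the $j$-th exterior power as a derivation $A^{[j]}$. Then $\Sigma_j$ is the largest eigenvalue of $\Phi^{[j]}=\sum_H\Pi_H^{[j]}$. The operator $\Pi_H^{[j]}$ counts the factors of a wedge that lie in $\operatorname{im}\Pi_H$. It is therefore the sum, over $1\le h\le j$, of the projections onto $(\bigwedge^jM)^{1/2}\operatorname{span}\{e_I:|I\cap H|\ge h\}$. Thus $\Sigma_j=\Lambda$ for $G=\bigwedge^jM$ and these coordinate subspaces. If all rates are equal and positive, then \eqref{eq:rates} holds with only the $\kappa_I$ nonzero. This is the case for $j=1$, where every rate is $1/t$. \emph{Hence $\Sigma_1$ is always nonincreasing.}

Second, $1-\Pi_H$ projects onto $M^{-1/2}\R^{H^c}$. With $n$ links, $n-\lambda_k=\Lambda$ for $G=M^{-1}$ and the subspaces $\R^{H^c}$. In particular, $\lambda_k\le\min_id_i$. The left side of \eqref{eq:adm} is at most $c+\max\{\alpha,\beta\}+\rho\min\{\alpha,\beta\}$. So in this application $\rho$ is admissible for $i,j$ whenever
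\begin{equation}\label{eq:dualadm}
b_{ij}+(1-\rho)\bigl(\min\{d_i,d_j\}-b_{ij}\bigr)\ge\lambda_k.
\end{equation}

\subsection{Stieltjes Matrices and Positive Cliques}

\begin{lemma}\label{lem:stieltjes}
If $C$ is Stieltjes or a positive clique, then $\tr T_+\le N$.
\end{lemma}

\begin{proof}
For a positive clique, $M=t-1+\mathbf J$ and $\bigwedge^jM=(t-1)^{j-1}(t-1+\mathbf J^{[j]})$. The matrix $\mathbf J^{[j]}$ has constant diagonal $j$, so every rate is $1/(t-1+j)$. Lemmas~\ref{lem:compare} and~\ref{lem:telescope} apply.

In the Stieltjes case, we may assume by continuity that $C\succ0$. Put $K(y)=(iy-D)^{-1}E(iy)$ for real $y$. We have
\[
(D-iy)^{-1}=\int_{-\infty}^0e^{sD}e^{-iys}\,ds,\qquad (C[H]+iy)^{-1}=\int_0^\infty e^{-sC[H]}e^{-iys}\,ds,
\]
and the matrices $e^{sD}$, $e^{-sC[H]}$, and $-C[H^c,H]$ are entrywise nonnegative. Thus every entry of $K$ is the Fourier transform of a nonnegative continuous integrable function. Also $|K(y)|\le(1+y^2/N^2)^{-1/2}K(0)$ entrywise.

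The matrix $D(1-K(0))=CB(0)$ has nonpositive off-diagonal entries and positive eigenvalues. It is therefore a nonsingular M-matrix, which means that $K(0)$ has spectral radius less than one \cite[Section~2.5]{HJ}. Since $\int_\R\log|1-\lambda/(iy)|\,dy=\pi|\lambda|$ for real $\lambda$, and $\tr K=0$, equation \eqref{eq:det} gives
\[
\tr|T|-\tr D-\tr S=\frac1\pi\int_\R\log|\det(1-K(y))|\,dy=-\sum_{n\ge2}\frac1{\pi n}\int_\R\tr K(y)^n\,dy.
\]
The bound on $|K|$ justifies the interchange. By Fourier inversion, each integral on the right is $2\pi$ times the value at zero of a nonnegative function. So $\tr|T|\le\tr D+\tr S$. Adding $\tr T=\tr D-\tr S$ completes the proof.
\end{proof}

\subsection{Matrices on Four Coordinates}

\begin{lemma}\label{lem:four}
If $C$ is simplicial, $k\le4$, and all links have size at most three, then $\tr T_+\le N$.
\end{lemma}

\begin{proof}
Splitting a link into its components in the graph of $C$ does not change $T$. If the coordinates fall into two parts and no link meets both, then $T$ is the sum of the matrices of the two parts, and we use subadditivity. So we may assume that every link is connected and that no such partition exists.

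By Lemmas~\ref{lem:cores} and~\ref{lem:stieltjes}, it remains to treat $M=t+A$, where $A\in\{A_{\rm p},A_{\rm d}\}$, $a\ge2$, and $t=a+x>2$. Number the coordinates $0,1,2,3$, and write $01$ for $\{0,1\}$, and so on. We verify the hypothesis of Lemma~\ref{lem:telescope} for $j=2,3$. On the interval in question, $\lambda_{j+1}\le x\le t-2$.

\medskip\noindent\emph{The sum $\Sigma_2$.}
A link of size three gives $\lambda_3\ge1$, so no such link occurs if $t<3$. Put $p_\pm=1/(t\pm1)$ and $\gamma=p_++p_-$. Before scaling, the diagonal entry of $\bigwedge^2M$ is $t^2-1$ at an edge and $t^2$ at a non-edge. The tables list the absolute values of the other nonzero entries, and their rates after scaling.

\smallskip\emph{The paw.} We have
\[
\begin{array}{l|c|c}
\text{pairs of indices}&\text{entry}&\text{rate}\\\hline
\text{within }\{01,02,12\}&t-1&p_+\\
(03,01),\ (03,02)&1&\gamma\\
(01,13),\ (02,23),\ (03,13),\ (03,23)&t&\gamma/2\\
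(13,23)&t&1/t\\
(01,23),\ (02,13)&1&\gamma/2+1/t
\end{array}
\]
Choose vectors $o,y,z$, with $o$ orthogonal to $y$ and $z$, such that
\[
\|o\|^2=\tfrac1{16t},\qquad\|y\|^2=\tfrac{p_-}2-\tfrac1{4t}\ge\tfrac1{4t},\qquad\|z\|^2=\tfrac\gamma2-\tfrac7{16t}\ge\tfrac9{16t},\qquad\ip yz=-\tfrac3{8t}.
\]
Then \eqref{eq:rates} holds with $\delta=3/(4t)$ on the two pairs in the last row, and
\[
\begin{array}{c|cccc}
I&01,\ 02&13,\ 23&03&12\\\hline
u_I&y\pm o&\pm o&z&y\\
\kappa_I&\frac{p_+}2-\frac1{8t}&\frac3{8t}&0&\frac{p_+}2+\frac1{16t}
\end{array}
\]
By symmetry, we need only show that $Rg$ is admissible for $I=01$, $J=23$, where $g=|G_{IJ}|=1/(t\sqrt{t^2-1})$ and $R^2=3(t+1)/(3t-1)$.

The links with $h:=|H\cap I|-|H\cap J|>0$ are $0,1,01,012,013$. Each is comparable with $I$ under inclusion and satisfies $\tr(\Pi_J\Pi_H)\ge|H\cap J|+h/t^2$, because $v_2\perp v_3$. The links with $h<0$ are $2,3,023$, and are comparable with $J$. For them $\tr(\Pi_I\Pi_H)-|H\cap I|$ is at least $t^{-2}$, $t^{-2}$, and $(t+1)^{-2}$, respectively. Put $\varepsilon=(t+1)^{-2}$ if $t\ge3$, and $\varepsilon=t^{-2}$ otherwise.

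Let $\omega_I,\omega_J$ be unit bivectors of the planes $\operatorname{im}\Pi_I,\operatorname{im}\Pi_J$, with inner product $g$. Put $\omega=\xi\omega_I+\eta\omega_J$, where $\xi,\eta\ge0$. If $h>0$, then $\omega_I$ is an eigenvector of $\Pi_H^{[2]}$ with eigenvalue $|H\cap I|$, and so
\[
\ip\omega{\Pi_H^{[2]}\omega}\ge|H\cap I|\,\|\omega\|^2-h(1-\varepsilon)\eta^2.
\]
The case $h<0$ is symmetric, and $\ip\omega{\Pi_H^{[2]}\omega}\ge\|\omega\|^2$ if $h=0$. Summing over the links gives
\[
\Lambda\ge c+\alpha+\beta-(1-\varepsilon)\frac{\alpha\eta^2+\beta\xi^2}{\xi^2+\eta^2+2g\xi\eta}.
\]
The left side of \eqref{eq:adm} is this expression with $(\varepsilon,g)$ replaced by $(\rho^2,\rho)$. So $\rho\ge g$ is admissible if $1-\varepsilon\le(1-\rho)(1+g)$. For $\rho=Rg$, this condition reads $\varepsilon/g\ge R(1+g)-1$. It holds for $t\ge3$, where $g<1/8$, $R<5/4$, and $\varepsilon/g>1/2$. It also holds for $t<3$, where $g<0.29$, $R<1.35$, and $\varepsilon/g>0.86$.

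\smallskip\emph{The diamond.} Suppose first that $t<3$, so that all links are points or edges. Then $(t^2-1)(C[H]+x)^{-1}$ is $t-1/t$ or $t-A[H]$. Hence $(t^2-1)B$ has derivative $\succeq D\succeq1$. The eigenvalues of $A$ are $\pm1,\pm2$, so
\[
(t^2-1)M^{-1}=t-A+(A^2-1)(t+A)^{-1}
\]
has derivative $\preceq1$. Thus $(t^2-1)(B-\lambda M^{-1})$ is nondecreasing for $0\le\lambda\le1$. It is congruent to $\Phi-\lambda$, so eigenvalues of $\Phi$ in $[0,1]$ cannot decrease. This applies to $\lambda_3$ and $\lambda_4$, and $\Sigma_2$ is nonincreasing.

Now let $t\ge3$. We have
\[
\begin{array}{l|c|c}
\text{pairs of indices}&\text{entry}&\text{rate}\\\hline
\text{within }\{01,02,12\}&t+1&p_-\\
\text{within }\{02,03,23\}&t-1&p_+\\
\{01,12\}\times\{03,23\}&1&\gamma\\
\{13\}\times\{01,12,03,23\}&t&\gamma/2\\
(02,13)&2&\gamma/2+1/t
\end{array}
\]
Put $\zeta=(12\gamma)^{-1/2}$. Using $p_+p_-=\gamma/(2t)$, one checks \eqref{eq:rates} with $\delta=5/(4t)$ on the last pair, and
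\[
\begin{array}{c|cccc}
I&01,\ 12&03,\ 23&02&13\\\hline
u_I&(\pm\frac12\sqrt{p_-},\,0,\,3\zeta p_-)&(0,\,\pm\frac12\sqrt{p_+},\,-3\zeta p_+)&0&(0,\,0,\,2\zeta(p_--p_+))\\
\kappa_I&0&0&\frac3{8t}&\frac\gamma6+\frac1{24t}
\end{array}
\]
Since $\kappa_{13}\ge3/(8t)$, we need an admissible $\rho\ge\frac53|G_{02,13}|$ for the pair $02,13$.

Put $f_\pm=v_0\pm v_2$. The planes $\operatorname{span}(f_+,v_3)$ and $\operatorname{span}(f_-,v_1)$ are orthogonal. The angles $\theta_+>\theta_-$ between their spanning vectors satisfy $\cos^2\theta_\pm=2/(t(t\pm1))$. For $0\le\phi\le\theta_+$, rotate $f_+$ towards $v_3$ by $\phi$, and rotate $f_-$ towards $v_1$ by $\min\{\phi,\theta_-\}$. Let $P$ project onto the span of the two resulting vectors. Put $X=\cos^2\phi$ and $Y=\cos^2(\theta_+-\phi)$, so that $X+Y\ge1$.

The trace of $P$ on a subspace is at least $X$ for the lines $f_\pm$, at least $Y$ for the lines $v_1,v_3$, and $1$ for each of the two planes. If $H$ contains exactly one of $0,2$, then $\tr(P\Pi_H)$ is a convex combination of the two values obtained on replacing the corresponding vector by $f_+$ and by $f_-$. With $h=|H\cap02|$ and $h'=|H\cap13|$, it follows for every link that
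\[
\tr(P\Pi_H)\ge\min\{h,h'\}+(h-h')_+X+(h'-h)_+Y.
\]
Thus $\Sigma_2\ge c+\alpha X+\beta Y$, and $\rho=\cos\theta_+$ is admissible. Finally, $\rho^2/G_{02,13}^2=t(t-1)/2\ge3>(5/3)^2$.

\medskip\noindent\emph{The sum $\Sigma_3$.}
As $\Sigma_3=N-\lambda_4$, we take $G=M^{-1}$ and show that $\sum r_{ij}w_{ij}\ge0$.

\smallskip\emph{The paw.} The cofactors give $|G_{13}|=|G_{23}|=|G_{01}G_{03}|$ and
\[
G_{01}^2=G_{02}^2=\frac{t-1}{(t+1)(t^2-2)},\quad G_{03}^2=\frac{t+1}{t(t-1)(t+2)},\quad |G_{12}|=\frac{t^2-t-1}{t(t^2-2)}.
\]
Hence $\sum r_{ij}w_{ij}=r_{01}(w_1+w_2)+r_{03}w_3-(2r_{01}-r_{12})w_{12}$, where $r_{03}>0$ and
\[
r_{01}=\frac t{t^2-2}-\frac1{t^2-1}\ge\frac{t-1}{t^2-2},\qquad
2r_{01}-r_{12}=\frac{2t-1}{t^2-t-1}-\frac1t-\frac2{t^2-1}>0.
\]
By \eqref{eq:pair}, it suffices that $(2r_{01}-r_{12})|G_{12}|\le2\rho r_{01}$ for some $\rho$ admissible for $1,2$. The rate $r_{12}$ has the sign of $t^3-t^2-2t-2$, which is positive for $t\ge7/3$, and there we take $\rho=|G_{12}|$. For $t<7/3$, we take $\rho=3-t$, which satisfies \eqref{eq:dualadm}. The required inequality then follows from $2-1/t<2(3-t)(t-1)$.

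\smallskip\emph{The diamond.} Here $G_{13}=0$ and
\[
G_{01}^2=G_{12}^2=\frac{t+2}{t(t^2-2)},\quad G_{03}^2=G_{23}^2=g^2:=\frac{t-2}{t(t^2-2)},\quad|G_{02}|=\frac t{t^2-2}.
\]
Using $2w_{02}=w_0+w_2-w_1-w_3$, we get
\[
2\sum r_{ij}w_{ij}=\frac{t^2+2}{t(t^2-2)}(w_0+w_2)+\Bigl(\frac2t-\frac1{t+2}\Bigr)w_1-\frac{4-t}{t(t-2)}w_3.
\]
Let $\rho_0,\rho_2$ be admissible for the pairs $0,3$ and $2,3$. Since $w_3=w_{03}+w_{23}$, inequality \eqref{eq:pair} and Cauchy--Schwarz give $w_3\le g^2(\rho_0^{-2}+\rho_2^{-2})(w_0+w_2)$. It therefore suffices that
\begin{equation}\label{eq:diamond}
(4-t)(\rho_0^{-2}+\rho_2^{-2})\le t(t^2+2).
\end{equation}
For $t>2$ we have $(4-t)(t^2-2)<7.1$, and so $(4-t)g^{-2}<7.1t/(t-2)$.
\begin{itemize}
\item If $t\ge3.2$, take $\rho_0=\rho_2=g$, and use $14.2/(t-2)<12<t^2+2$.
\item If $t<3.2$ and all $d_i\ge2$, take $\rho_0=\rho_2=(4-t)/2$, by \eqref{eq:dualadm}. The left side of \eqref{eq:diamond} is then less than $10$, and the right side exceeds $12$.
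\item If some $d_i=1$, then $\lambda_4\le1$. By our first reduction, some link contains $3$ together with $0$ or $2$. So \eqref{eq:dualadm} lets us take one of $\rho_0,\rho_2$ equal to $1$. For $t\ge25/9$, take the other equal to $g$. The left side of \eqref{eq:diamond} is then below $26.6$, and the right side is above $26.9$. For $t\le25/9$, take the other equal to $3-t$. The left side is then convex in $t$, and is below $25t-43$ at $t=2$ and at $t=25/9$. Finally, $25t-43<t(t^2+2)$ for $t>0$.\qedhere
\end{itemize}
\end{proof}

\section{Fourth-Moment Estimates}\label{sec:moment}

\subsection{The Fourth-Moment Identity}

\begin{lemma}\label{lem:moment}
For every monic quartic polynomial $f$, with $d_i=0$ allowed,
\[
\tr f(T)=\sum_if(d_i)+\sum_H\tr f(-C[H])+4\sum_{i<j}C_{ij}^2(d_i-b_{ij})(d_j-b_{ij}).
\]
\end{lemma}

\begin{proof}
For large $z$ and $i\ne j$, we have $E(z)_{ij}=C_{ij}(d_j-b_{ij})/z+O(z^{-2})$. The right side of \eqref{eq:det} is thus $1-rz^{-4}+O(z^{-5})$, where $r$ is the last sum in the statement. Take logarithms and compare the coefficients of $z^{-1},\dots,z^{-4}$.
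\end{proof}

\subsection{Matrices on at Least Five Coordinates}

In this subsection, $k\ge5$, $a\ge2$ is an integer, $C_{ij}\in\{0,\pm1\}$ for $i\ne j$, and all links have size at most three. Order the degrees so that $d_1\ge\dots\ge d_k$, and put
\[
\alpha=\max\{a,\tfrac52\},\qquad b=\alpha-\tfrac52,\qquad f(\mu)=(\mu+\alpha)^4,\qquad g=f-f(0).
\]
For a level $x>0$, let $\chi$ equal $f$ on $(-\infty,x]$ and its tangent line at $x$ on $[x,\infty)$. The function $\psi(\mu)=\chi(\mu)-f(x)-f'(x)(\mu-x)$ is nonnegative and nonincreasing, and $\psi(\mu)\le6(x+\alpha)^2(x-\mu)_+^2$ for $\mu\ge0$.

\begin{lemma}\label{lem:truncate}
Let $x\ge\max\{5/4,d_3\}$, $I=\{r:d_r>x\}$, $J=I^c$, $s=4-|I|$, and $\tau=\sum_{j\in J}d_j$. If $|I|\le1$, put $K=4x|I|+2.1$ and $\varepsilon=0$. If $|I|=2$, put
\[
K=\max\{12x,6x+12\}+7.1+4b,\qquad\varepsilon=\psi(\max\{\sqrt2,d_2-1\}).
\]
If $s_4^+(T)\ge N$, then
\begin{equation}\label{eq:master}
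sg(x)+g'(x)(\tau-sx)+\psi(\mu_4)\le\sum_{j\in J}g(d_j)+4\sum_{\substack{i,j\in J\\i<j}}d_id_j+K\tau+\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Separate the $\tau$ lower coordinates $(H,j)$ with $j\in J$, and write $T=\left(\begin{smallmatrix}T_I&W\\W^\T&L\end{smallmatrix}\right)$. Then $T_I$ is the matrix of $C$ and the links $H\cap I$. We estimate $\tr\chi(T)-\tr\chi(T_I)$ from both sides.

\medskip\noindent\emph{The matrix $T_I$.}
Put $c_i=C^{1/2}e_i$. Let $\mathscr R$ be spanned by the upper vectors $c_r$, $r\in I$, and the lower coordinates of $T_I$. The matrix $T_I$ vanishes on the $|J|$-dimensional complement of $\mathscr R$. On $\mathscr R$,
\[
Y:=T_I+a=ZZ^\T+A,\qquad A=a-\diag\Bigl(\sum_{r\in I}c_rc_r^\T,\ \bigoplus_HC[H\cap I]\Bigr),
\]
where $Z$ has the columns $c_r+\sum_{H\ni r}e_{(H,r)}$, $r\in I$. Here $Z^\T Z=(C+D)[I]$ and $\|A\|\le1$. So the eigenvalues $\nu_1\ge\nu_2\ge\cdots$ of $T_I$ satisfy $\nu_i=0$ for $|I|<i\le k$, and $\nu_i\le1-a$ for $i>k$.

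Since $C[I]$ is Stieltjes, $\sum_{r\in I}\nu_r\le\sum_{r\in I}d_r$. If $I\ne\varnothing$, Lemma~\ref{lem:basic} gives $\nu_1\ge d_1$. If $|I|=2$, then $\Pi_{\{1\}}+\Pi_{\{2\}}\succeq1-1/(a+\mu)$ at the parameter $\mu$, so the projection sum for $C[I]$ is $\succeq d_2(1-1/(a+\mu))$. As $d_2\ge2$, this is at least $\mu$ for $\mu=\sqrt2$ and for $\mu=d_2-1$. In all cases, $\sum_{r\in I}\psi(\nu_r)\le\varepsilon$.

\medskip\noindent\emph{The lower estimate.}
If $a=2$, let $\kappa$ count the links that are triangles with sign product $-1$. Otherwise put $\kappa=0$. Each such link has a null vector of $C[H]$, which is also a null vector of $C$. The form $T$ is nonnegative on the span of the upper coordinates and these $\kappa$ lower vectors, so $\mu_{k+\kappa}\ge0$.

Split $\chi$ at its zero $-\alpha$ into two nonnegative monotone parts, and apply interlacing to each. Every index $k<i\le k+\kappa$ contributes at least $f(0)-f(-1)=34$. Thus
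\begin{equation}\label{eq:lower}
\begin{aligned}
\tr\chi(T)-\tr\chi(T_I)&\ge\sum_{i\le4}\bigl(\chi(\mu_i)-\chi(\nu_i)\bigr)+24\kappa\\
&\ge sg(x)+g'(x)(\tau-sx)+\psi(\mu_4)-\varepsilon+24\kappa.
\end{aligned}
\end{equation}

\medskip\noindent\emph{The upper estimate.}
Put $P=(T_I-x)_+$. Since $\chi\le f$ and $\chi'\le f'(x)$, monotonicity of eigenvalues gives $\tr\chi(T)\le\tr f(T-(P\oplus0))+f'(x)\tr P$. Also $\tr\chi(T_I)=\tr f(T_I-P)+f'(x)\tr P$. Now
\[
\tr\begin{pmatrix}X&W\\W^\T&L+\alpha\end{pmatrix}^4-\tr X^4=4\tr(W^\T X^2W)+4\tr\bigl(W^\T XW(L+\alpha)\bigr)+\cdots,
\]
where the omitted terms do not involve $X$. Compare $X=T_I+\alpha$ with $X=T_I-P+\alpha$. Using $L+\alpha\succeq-2$ and $x+2\alpha-2\ge a+1$, we obtain
\[
\tr\chi(T)-\tr\chi(T_I)\le\tr f(T)-\tr f(T_I)-4\tr\bigl(W^\T P(T_I+a+1)W\bigr).
\]
For the column $\bb$ of $W$ indexed by $(H,j)$, put
\[
\eta_{H,j}=\sum_{r\in I\setminus H}C_{rj}^2d_r-\ip\bb{P(T_I+a+1)\bb}.
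\]
Let $e(H)$ count the edges of the graph of $C$ inside $H$, and put $\theta(H)=\tr f(-C[H])-|H|(\alpha-a)^4$. Apply Lemma~\ref{lem:moment} to $T$ and $T_I$. Bound $(d_i-b_{ij})(d_j-b_{ij})$ by $d_id_j-b_{ij}$ for $i,j\in J$, and by $d_i(d_j-b_{ij})$ for $i\in I$, $j\in J$. This gives
\begin{equation}\label{eq:upper}
\begin{aligned}
\tr\chi(T)-\tr\chi(T_I)\le{}&\sum_{j\in J}g(d_j)+4\sum_{\substack{i,j\in J\\i<j}}d_id_j+\frac\tau{16}+4\sum_{(H,j)}\eta_{H,j}\\
&+\sum_H\bigl(\theta(H)-\theta(H\cap I)-4e(H\cap J)\bigr).
\end{aligned}
\end{equation}
For links with $0,1,2,3$ edges, $\theta$ takes the values $0,2,8,18$ if $a\ge3$. If $a=2$, it takes the values $0,5,14,15$, with an additional $24$ for each negative triangle. This addition cancels against \eqref{eq:lower}. Apart from it, the last summand in \eqref{eq:upper} is at most $2|H\cap J|$, $7|H\cap J|$, or $16|H\cap J|$, according as $|H\cap I|$ is $0$, $1$, or $2$.

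It remains to show that $\eta_{H,j}\le0$ if $I\subseteq H$, that $\eta_{H,j}\le x|I|$ if $|I|\le1$, and that for $|I|=2$,
\begin{equation}\label{eq:eta}
\eta_{H,j}\le\begin{cases}3x+1,&H\cap I=\varnothing,\\ \max\{3x,\ \frac32x+2+\frac a2\},&|H\cap I|=1.\end{cases}
\end{equation}
Indeed, $x\ge5/4$ and $2a\le4+4b$, so these bounds make the cost of each coordinate $(H,j)$ at most $K$.

\medskip\noindent\emph{The bounds for $\eta_{H,j}$.}
The case $I\subseteq H$ is immediate, so assume $I\not\subseteq H$. We may replace $\bb=c_j-\sum_{r\in H\cap I}C_{rj}e_{(H,r)}$ by its projection onto $\mathscr R$. The vector $w=Z^\T\bb$ has entries $C_{rj}$ for $r\notin H$, and zero otherwise. Put $n=\|w\|^2$ and $c=a+x$. If $h(y)\le(y-c)_+(y+1)$ on the spectrum of $Y$, then
\[
\eta_{H,j}\le\sum_rw_r^2d_r-\ip\bb{h(Y)\bb}.
\]
If $|I|\le1$ or $C_{12}=0$, then $A=0$. The choice $h(y)=y(y-c)$ gives $\eta_{H,j}\le xn$, which suffices.

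Otherwise, change signs so that $C_{12}=1$. Put $p=C_{1j}C_{2j}$ and $e=\sum_{r\in H\cap I}C_{rj}^2\le1$. The vector $\bb$ is a sum of eigenvectors of $A$ for $-1,1,0$, with squared norms
\[
\frac{(C_{1j}+C_{2j})^2}{2(a+1)},\qquad\frac{(C_{1j}-C_{2j})^2}{2(a-1)},\qquad e.
\]
Also $Z^\T A\bb=-(C_{2j},C_{1j})^\T$. Hence
\[
\ip\bb{(Y-A)\bb}=n,\qquad\|Y\bb\|^2-\|A\bb\|^2=\sum_rw_r^2(a+d_r)-2p.
\]
As $Y\succeq-1$, we may take
\[
h(y)=\frac{(y-y_0)^2(y-c)}{y+\gamma},\qquad\text{with }(y_0,\gamma)=(-1,2),\ \text{ or }\ y_0=0,\ \gamma>1.
\]
This function is $y^2-(2y_0+c+\gamma)y$, plus a constant, minus a positive multiple of $1/(y+\gamma)$. Since $(Y+\gamma)^{-1}\preceq(A+\gamma)^{-1}$, we get
\[
\eta_{H,j}\le(x+2y_0+\gamma)n+2p-\ip\bb{h(A)\bb}.
\]
Use $(y_0,\gamma)=(-1,2)$ if $p\ge0$. If $p=-1$, use $y_0=0$ and let $\gamma\downarrow1$. As $(c-1)/(a-1)\le x+1$, the result is
\[
\eta_{H,j}\le\begin{cases}
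xn+2+ce/2,&p=1\quad(n+e=2),\\
xn+\frac23(x+1)+ce/2,&p=0\quad(n+e\le1),\\
(x+1)n+x-1,&p=-1\quad(n+e=2).
\end{cases}
\]
Each line implies \eqref{eq:eta}.
\end{proof}

\begin{lemma}\label{lem:five}
Under the assumptions of this subsection, $s_4^+(T)<N$.
\end{lemma}

\begin{proof}
Suppose not. Put $v=\sum_{j\ge4}d_j\ge2$ and
\begin{align*}
\Gamma(y)&=g(y)-g(y-1)-g(1)=4y^3+24y^2+49y-77+12b(y-1)(y+5+b),\\
p(y)&=\Gamma(y)-(28y^2+18.2y-4+8by)\\
&=4y^3-4y^2+30.8y-73+12b(y-1)(y+5+b)-8by.
\end{align*}
Comparing coefficients of powers of $b$ shows that
\begin{equation}\label{eq:p}
p(y)>0\quad(y\ge2),\qquad p(y)>\tfrac32(y+\alpha)^2\quad(y\ge\tfrac52).
\end{equation}
The first two sums in \eqref{eq:master} equal $\sum_{j\in J}(g(d_j)-2d_j^2)+2\tau^2$. The function $g(y)-2y^2$ is convex on $[0,\infty)$ and vanishes at zero. We may therefore replace the degrees in these sums by any nonnegative vector that majorizes them.

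\medskip\noindent\emph{Case 1: $d_3\le v$.}
Choose $x\ge d_3$ with $\sum_i\min\{d_i,x\}=4x$. Then $\tau=sx$, and $x\ge5/4$ because $k\ge5$.

If $x<2$, all degrees in $J$ equal one. Dividing \eqref{eq:master} by $\tau$ gives
\[
(x-1)\bigl(x^2+11x+48.5+(4x+34)b+6b^2\bigr)\le2(sx-1)+K+\varepsilon/\tau.
\]
For $|I|\le1$, the left side exceeds $63(x-1)$ and the right side is at most $10x+0.1$, which contradicts $x\ge5/4$. For $|I|=2$, we have $x=3/2$ and $\tau=3$. The left side is then $33.625+20b+3b^2$, while the right side is at most $32.1+4b+0.015(4+b)^2$. This is also impossible.

If $x\ge2$, the degrees in $J$ are majorized by $(x,\dots,x,x-1,1)$, with $s-1$ copies of $x$. So \eqref{eq:master} gives
\[
\Gamma(x)\le2s(s-1)x^2+4x-4+Ksx+\varepsilon\le28x^2+18.2x-4+8bx+\varepsilon,
\]
that is, $p(x)\le\varepsilon$. If $|I|=2$, then $2x$ is an integer and $d_2>x$. Hence either $\varepsilon=0$, or $x\ge5/2$ and $\varepsilon\le\frac32(x+\alpha)^2$. Both alternatives contradict \eqref{eq:p}.

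\medskip\noindent\emph{Case 2: $d_3>v$.}
We first show that $\mu_4\le x_0:=v-1/\alpha$. At the parameter $x_0$, project all $v_j$ onto the orthogonal complement of $v_1,v_2,v_3$. Let $\Phi_0$ be the sum, over the links, of the projections onto the spans of their projected vectors. It has trace $v$ and dominates the compression of $\Phi(x_0)$.

The Gram matrix of the projections of $v_4,v_5$ is $\succeq x_0$, and its diagonal entries are at most $a+x_0$. Whether or not a link contains both coordinates, the second eigenvalue of $\Phi_0$ is therefore at least $x_0/(a+x_0)$. This is at least $1/\alpha$, since $(2-1/\alpha)(\alpha-1)\ge a$. By interlacing, $\lambda_4(x_0)\le\|\Phi_0\|\le v-1/\alpha$, and Lemma~\ref{lem:basic} gives the claim.

Now take $x=d_3$. Then $\varepsilon=0$, and the degrees in $J$ are majorized by $(x,\dots,x,v-1,1)$, with $s-1$ copies of $x$. Since $\psi(\mu_4)\ge\psi(x_0)$ and $g(x_0)\ge g(v)-g'(v)/\alpha$, inequality \eqref{eq:master} yields
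\begin{align*}
\Gamma(v)+\frac4\alpha\bigl((x+\alpha)^3-(v+\alpha)^3\bigr)
&\le2(s-1)(s-2)x^2+4(s-1)xv+4v-4+K\bigl((s-1)x+v\bigr)\\
&\le12x^2+16xv+7.1x+11.1v-4+4b(x+v).
\end{align*}
Regard the first expression minus the last as a function of $x\ge v$. Its value at $x=v$ is $p(v)>0$, and its derivative is
\[
\frac{12x^2}\alpha+12\alpha-16v-7.1-4b\ge\frac{12v^2}\alpha+8\alpha-16v>0.
\]
This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be simplicial, with links of size at most three. If $a=1$, then $\tr T_+\le N$ by Lemmas~\ref{lem:cores} and~\ref{lem:stieltjes}. If $a\ge2$, then $s_4^+(T)\le N$ by Lemma~\ref{lem:four} when $k\le4$, and by Lemma~\ref{lem:five} when $k\ge5$. Lemma~\ref{lem:reduction} now gives the theorem.
\end{proof}

\end{document}
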